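\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Fourth-root rates for likelihood-based estimators\\ in the interval censoring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case rate of the nonparametric maximum likelihood estimator (MLE) for interval censoring, case 2, assuming only that the sum of the marginal densities of the observation times stays away from zero and infinity. The rate is $n^{-1/4}$, although one gets $n^{-1/3}$ by discarding one of the two observation times at random. No estimator that uses only the intervals containing the hidden variables, and hence no estimator computed from the likelihood, improves on $(n\log n)^{-1/4}$. We also find the intermediate rates that arise when short observation intervals are rare. With $k$ observation times per subject, $2\le k\le n^{1/5}$, the worst-case supremum error of the MLE is $(k/n)^{1/4}$ up to a logarithmic factor.
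\end{abstract}

\section{Introduction}\label{sec:intro}

A sample $X_1,\dots,X_n$ is drawn from an unknown distribution function $F_0$ on $[0,1]$, but remains hidden. Subject $i$ is inspected at two times $T_i<U_i$, and we learn which of the intervals
\[
(-\infty,T_i],\qquad (T_i,U_i],\qquad (U_i,\infty)
\]
contains $X_i$. We call that one the \emph{censoring interval} $I_i$. The pairs $(T_i,U_i)$ are i.i.d.\ and independent of the $X_i$. They have a density $h$ on $\{0\le t<u\le1\}$, with marginals $g_1$ and $g_2$. This is the model of \emph{interval censoring, case 2}. Writing $F(I)$ for the mass that $F$ gives to a set $I$, the likelihood is proportional to
\[
L_n(F)=\prod_{i=1}^nF(I_i).
\]
The MLE $\hat F_n$, or Turnbull estimator \cite{Tu}, maximizes $L_n$ over the distribution functions on $[0,1]$. Our results hold for every measurable choice of a maximizer.

With a single observation time per subject, the \emph{current status model}, the MLE converges at rate $n^{-1/3}$ \cite{GW}. For the $L_2$ distance with respect to the observation distribution this needs no conditions at all \cite{vdG93}.

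The known rates for case 2 depend on the behavior of $h$ near the diagonal. In the \emph{separated case}, where $U_i-T_i$ stays away from zero, the rate is again $n^{-1/3}$ \cite{Gr96,GG97}. In the \emph{non-separated case}, with $h$ bounded and $F_0$ having a density that stays away from zero, the $L_2$ error is $O_p(n^{-1/3}(\log n)^{1/6})$ \cite{vdG96,GG99}; see \cite{So} for related results with a random number of observation times. If $h$ is positive on the diagonal, a histogram estimator of Birg\'e \cite{Bi} attains the minimax rate $(n\log n)^{-1/3}$. For a given observation distribution, minimax rates for linear functionals are described by a modulus of continuity in \cite{PW}.

Groeneboom and Ketelaars \cite{GK} compared Birg\'e's estimator with the MLE. Their general setting only asks that $g_1+g_2$ stay away from zero. They point out that the histogram has to be tuned to the case at hand, whereas the MLE appears to adjust to either case by itself. This raises the question whether the MLE adapts to an arbitrary observation distribution. The least one would expect is the rate $n^{-1/3}$. Indeed, choose one of $T_i$ and $U_i$ by a coin toss, keep only the status of $X_i$ at that time, and compute the current status MLE $\hat F_n^{CS}$. This wasteful estimator already has $L_2$ error $O_p(n^{-1/3})$.

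We show that the MLE does not meet this standard, and that no other method based on the likelihood does. Call an estimator \emph{interval-based} if it depends on the data only through $I_1,\dots,I_n$. Examples are the MLE, the smoothed MLE of \cite{GK}, sieve and penalized MLEs, and Bayes estimators for any prior on $F_0$, provided they are tuned without further information on the observation times. Interval censored data are often stored in this reduced form, and then all estimators are interval-based. Birg\'e's estimator, $\hat F_n^{CS}$ and the least squares estimators of \cite{Gr25} are not: they also use observation times that are not endpoints of $I_i$.

For $0\le\alpha<1$ and $M\ge1$, let $\cP(\alpha,M)$ be the set of pairs $(F_0,h)$ with
\begin{gather}
1/M\le g_1+g_2\le M\quad\text{a.e.\ on }[0,1],\label{marg}\\
P\{0<F_0(U_1)-F_0(T_1)\le s\}\le Ms^\alpha,\qquad s>0.\label{gap}
\end{gather}
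Condition (\ref{gap}) is void for $\alpha=0$, and the non-separated case described above corresponds to the endpoint $\alpha=1$. Put
\[
\gamma=\frac{1+\alpha}{4+2\alpha}\in\left[\tfrac14,\tfrac13\right).
\]
If $M$ exceeds an absolute constant, the maximal risks over $\cP(\alpha,M)$, for both $L_1$ and $L_2$ loss, have the following orders.
\begin{center}
\begin{tabular}{l|l|l}
estimator & order of the maximal risk & \\ \hline
any interval-based estimator & at least $(n\log n)^{-\gamma}$ & Theorem \ref{th:minimax}\\
the MLE & exactly $n^{-\gamma}$ & Theorems \ref{th:upper} and \ref{th:lower}\\
$\hat F_n^{CS}$ & at most $n^{-1/3}$ & known, \cite{vdG93}
\end{tabular}
\end{center}
So the MLE is minimax among interval-based estimators, up to a factor $(\log n)^\gamma$. But the observation times that drop out of the likelihood are worth a power of $n$. For the MLE the slow rate occurs already for the uniform $F_0$, and in the supremum norm it occurs for an $h$ that does not depend on $n$. In section \ref{sec:k} we show that the worst case deteriorates further if there are more observation times.

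The closest precedent we know is the example of Robins and Ritov \cite{RR}, where estimators obeying the likelihood principle fail in a missing data problem with covariates. Here there are no covariates, and the parameter is a distribution function on the line. Suboptimal rates for minimum contrast estimators over large function classes go back to \cite{BM}. Our upper bounds in $L_2$ use standard entropy methods; the main work lies in the lower bounds and in the bound for the supremum norm.

Throughout, $\|\cdot\|_p$ is the $L_p$ norm on $[0,1]$. The letters $c$ and $C$ denote positive constants that depend at most on $\alpha$ and $M$ and may change from line to line.

\section{A minimax result for interval-based estimators}\label{sec:minimax}

\begin{theorem}\label{th:minimax}
There is an absolute constant $M_0\ge12$ such that, for $0\le\alpha<1$ and $M\ge M_0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde F_n}\ \sup_{(F_0,h)\in\cP(\alpha,M)}
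P\left\{\|\tilde F_n-F_0\|_1\ge c(n\log n)^{-\gamma}\right\}\ge\tfrac12,
\]
where the infimum is over all interval-based estimators, randomized or not.
\end{theorem}

We perturb $F_0$ and $h$ together, so that the left and right censored observations carry no information on the perturbation. This is in the spirit of the fact that coarsening at random places essentially no restriction on the law of the observed data \cite{GLR}. The increments of $F_0$ will then depend on how many types of short intervals have probability zero, and estimating this number is the problem of the unseen species. We use two priors with matching moments, a method due to \cite{LNS}. The next lemma is a version of the construction of Wu and Yang \cite{WY}; a short proof is given in the Appendix.

\begin{lemma}\label{lem:priors}
There is an absolute constant $C_0$ with the following property. For each integer $K\ge1$ there are random variables $Z^0\in[1,9K^2]$ and $Z^1\in\{0\}\cup[1,9K^2]$, taking finitely many values, such that
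\[
EZ^0=EZ^1\le C_0,\qquad P\{Z^1=0\}\ge1/C_0,
\]
and such that, for $0<\lambda\le1/(18e^2K)$, the mixed Poisson distributions with random means $\lambda Z^0$ and $\lambda Z^1$ have total variation distance at most $e^{-K}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
Let $\e\le1/10$ be a small positive absolute constant, and let $\kappa>0$ be a second one, small relative to $\e$. Put
\[
K=\lceil2\log n\rceil,\qquad N=\lceil(nK)^\gamma\rceil,\qquad q=N^{-2}.
\]
Let $m$ be the largest integer for which $\ell=1/\{N(2m+1)\}$ satisfies $\ell^{1+\alpha}\ge6q$, and let $\sigma=\kappa\ell$. Since $\alpha<1$, $m$ grows at least as a positive power of $n$. For large $n$,
\begin{equation}\label{params}
q\le\ell/6,\qquad nq\ell\le7/K.
\end{equation}

\emph{Step 1: the law of the censoring intervals.}
Divide $[0,1)$ into $N$ equal blocks, and each block into intervals $S_0,\dots,S_{2m}$ of length $\ell$, closed on the left. We describe the construction in block $b\in\{1,\dots,N\}$ and suppress $b$ in the notation. The distribution function will have a constant value $v_j$ on $S_j$, close to
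\[
\bar v=\tfrac14+b/(2N).
\]
For $j\le j'$ we spread a weight $\pi(j,j')\ge0$ uniformly over the product of the left half of $S_j$ and the right half of $S_{j'}$. Dividing by the total weight $\Pi$ of all blocks gives $h$. Write
\begin{equation}\label{rowsums}
g_{1j}=\sum_{j'\ge j}\pi(j,j'),\qquad g_{2j}=\sum_{j'\le j}\pi(j',j).
\end{equation}
The censoring intervals fall into finitely many types, and given the type their law does not depend on $v$ or $\pi$. Up to the factor $1/\Pi$, the type $(-\infty,T]$ with $T\in S_j$ has probability $v_jg_{1j}$, and the type $(U,\infty)$ with $U\in S_j$ has probability $(1-v_j)g_{2j}$. The type $(T,U]$ with $T\in S_j$ and $U\in S_{j'}$ has probability $r(j,j')=\pi(j,j')(v_{j'}-v_j)$.

For $1\le j\le2m$ let $q^\circ_j=2q$ if $j$ is odd and $q^\circ_j=q$ if $j$ is even, and let $q_0^\circ=q^\circ_{2m+1}=0$. Put $\phi(z)=\max(z,1/4)$. Suppose we are given $z_1,\dots,z_m\in\{0\}\cup[1,\infty)$ with
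\begin{equation}\label{zsum}
\sum_{i=1}^m\phi(z_i)\le(C_0+1)m.
\end{equation}
We shall choose $v$ and $\pi$ so that
\begin{gather}
v_jg_{1j}=\bar v\,(\ell+q^\circ_{j+1}),\qquad(1-v_j)g_{2j}=(1-\bar v)(\ell+q^\circ_j),\qquad0\le j\le2m,\label{target1}\\
r(2i-2,2i-1)=q\sigma/2,\qquad r(2i-2,2i)=q\sigma z_i,\qquad1\le i\le m,\label{target2}
\end{gather}
and all other $r(j,j')$ vanish. Only the last expression in (\ref{target2}) depends on $z$.

\emph{Step 2: solving (\ref{target1}) and (\ref{target2}).}
Take a vector $(q_1,\dots,q_{2m})$ in the cube $\max_j|q_j-q_j^\circ|\le\e q$, and put $q_0=q_{2m+1}=0$. We define the off-diagonal weights and the jumps $d_j=v_j-v_{j-1}$ as follows. If $z_i\ge1$,
\begin{gather*}
\pi(2i-2,2i-1)=q_{2i-1}-q_{2i},\qquad\pi(2i-2,2i)=q_{2i},\\
d_{2i-1}=\frac{q\sigma}{2(q_{2i-1}-q_{2i})},\qquad d_{2i}=\frac{q\sigma z_i}{q_{2i}}-d_{2i-1}.
\end{gather*}
If $z_i=0$,
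\[
\pi(2i-2,2i-1)=q_{2i-1},\qquad\pi(2i-1,2i)=q_{2i},\qquad d_{2i-1}=\frac{q\sigma}{2q_{2i-1}},\qquad d_{2i}=0.
\]
All other off-diagonal weights are zero. Then (\ref{target2}) holds, the other $r(j,j')$ vanish, and
\begin{equation}\label{cover}
\sum_{j'<j\le j''}\pi(j',j'')=q_j.
\end{equation}
Since $\e\le1/10$, we also have
\begin{equation}\label{jumps}
\sigma/5\le d_{2i-1}\le\sigma,\qquad d_{2i}\ge0,\qquad|d_{2i-1}+d_{2i}-\sigma\phi(z_i)|\le2\e\sigma\phi(z_i).
\end{equation}
By (\ref{zsum}), the sum $w$ of the jumps satisfies $w\le(C_0+1)\kappa/N\le1/(8N)$.

It remains to choose $v_0$, the $q_j$ and the diagonal weights. Define $g_{1j}$ and $g_{2j}$ by (\ref{target1}). Then $g_{1j}-g_{2j}=q^\circ_{j+1}-q_j^\circ+e_j(v_j)$, where
\[
e_j(v)=(\bar v-v)\left\{\frac{\ell+q_{j+1}^\circ}{v}+\frac{\ell+q_j^\circ}{1-v}\right\}.
\]
The function $e_j$ is strictly decreasing, and $|e_j(v)|\le22\ell|v-\bar v|$ on $[1/8,7/8]$. Hence there is a unique $v_0\in[\bar v-w,\bar v]$ with $\sum_{j=0}^{2m}e_j(v_j)=0$. It depends continuously on $(q_j)$, and $|v_j-\bar v|\le w$ for all $j$. Moreover,
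\[
\sum_{j=0}^{2m}|e_j(v_j)|\le22w/N\le22(C_0+1)\kappa q\le\e q.
\]
So the continuous map $(q_j)_j\mapsto\bigl(q_j^\circ+\sum_{j'<j}e_{j'}(v_{j'})\bigr)_j$ sends the cube into itself. By Brouwer's theorem it has a fixed point, and there
\begin{equation}\label{balance}
g_{1j}-g_{2j}=q_{j+1}-q_j,\qquad0\le j\le2m.
\end{equation}
By (\ref{target1}), $g_{1j}$ and $g_{2j}$ lie in $[\ell/2,3\ell]$. Put $\pi(j,j)=g_{1j}-\sum_{j'>j}\pi(j,j')$, which is at least $\ell/2-3q\ge0$. The first equation in (\ref{rowsums}) now holds by definition. The second follows from (\ref{balance}), because (\ref{cover}) gives $\sum_{j'>j}\pi(j,j')-\sum_{j'<j}\pi(j',j)=q_{j+1}-q_j$.

We do this in each block, and from now on $z$ denotes the array of all $Nm$ parameters. The levels $\bar v$ of adjacent blocks differ by $1/(2N)$, so the $v_j$ define a distribution function $F_z$, with $F_z(0-)=0$ and $F_z(1)=1$. We have $\Pi\in[1/2,3]$, and the density $h_z$ satisfies $1/3\le g_1+g_2\le12$. The off-diagonal weights have total probability at most $6q/\ell\le\ell^\alpha$. A positive value of $F_z(U)-F_z(T)$ can only come from these weights, and is at least $\kappa\ell/5$. Therefore $(F_z,h_z)\in\cP(\alpha,M_0)$ with $M_0=\max(12,5/\kappa)$.

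\emph{Step 3: two separated families.}
For $\theta\in\{0,1\}$, let prior $\theta$ make the entries of $z$ independent copies of $Z^\theta$. The numbers $a_\theta=E\phi(Z^\theta)$ satisfy $a_\theta\le C_0+1/4$ and $a_1-a_0\ge1/(4C_0)$. Call $z$ \emph{$\theta$-typical} if it is in the support of prior $\theta$ and, in every block,
\[
\max_{i\le m}\bigl|\phi(z_1)+\dots+\phi(z_i)-ia_\theta\bigr|\le\e m.
\]
This implies (\ref{zsum}). By Hoeffding's inequality, the prior probability that it fails is at most $2Nm\exp\{-2\e^2m/(81K^4)\}$, which tends to zero.

For $\theta$-typical $z$ and large $n$, (\ref{jumps}) gives $|v_j-v_0-\sigma a_\theta j/2|\le C_1\e\sigma m$ for all $j$, with an absolute constant $C_1$. Let $z^0$ be $0$-typical and $z^1$ be $1$-typical, and let $D_j$ be the value of $F_{z^1}-F_{z^0}$ on $S_j$. If $\e$ is small enough,
\[
D_{j+m}-D_j\ge\sigma m\left(\frac1{8C_0}-4C_1\e\right)\ge\frac{\sigma m}{16C_0},\qquad0\le j<m.
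\]
Summing over $j$ and over the blocks, and using $m\ell\ge1/(3N)$, we find
\begin{equation}\label{sep}
\|F_{z^1}-F_{z^0}\|_1\ge\frac{N\ell\sigma m^2}{16C_0}\ge\frac{\kappa}{144C_0N}=:2r_n.
\end{equation}

\emph{Step 4: the families cannot be told apart.}
For any $z$, consider the Poisson process of intervals in which the expected numbers of the various types are $4n$ times the right-hand sides of (\ref{target1}) and (\ref{target2}). Its law depends on $z$ only through $Nm$ independent Poisson counts with means $\lambda z_i$, where $\lambda=4nq\sigma\le28\kappa/K$ by (\ref{params}). For small $\kappa$, Lemma \ref{lem:priors} shows that the laws of the process under the two priors have total variation distance at most $Nme^{-K}\to0$. So the two error probabilities of any test between the priors add up to at least $1-o(1)$.

For typical $z$, the process is a sample of censoring intervals from $(F_z,h_z)$, whose size is Poisson with mean $4n\Pi\ge2n$. With probability tending to one we can select $n$ of its points at random and compute $\tilde F_n$ from them. Decide for prior $1$ if $\|\tilde F_n-F_z\|_1<r_n$ for some $1$-typical $z$. By (\ref{sep}), each error probability of this test is at most
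\[
\sup_{\cP(\alpha,M)}P\{\|\tilde F_n-F_0\|_1\ge r_n\}+o(1),
\]
where the $o(1)$ term does not depend on the estimator. Since $r_n\asymp(n\log n)^{-\gamma}$, the theorem follows.
\end{proof}

\section{The maximum likelihood estimator}\label{sec:MLE}

The MLE attains the bound of the preceding section, apart from the logarithm. The proofs for this section and the next are in the Appendix.

\begin{theorem}\label{th:upper}
For $0\le\alpha<1$, all $(F_0,h)\in\cP(\alpha,M)$ and all $n$,
\[
E\|\hat F_n-F_0\|_2\le Cn^{-\gamma}.
\]
The upper bound in (\ref{marg}) is not needed for this.
\end{theorem}

The distribution functions in the proof of Theorem \ref{th:minimax} are irregular step functions. To slow down the MLE, an irregular $h$ is enough. In the rest of this section $F_0$ is the uniform distribution function.

\begin{definition}\label{def:block}
Let $\ell>0$, let $m$ be a positive integer, and put $\delta=(m+1)\ell$. A \emph{block} is an interval $(z,z+2\delta]\subset[1/4,3/4]$, with \emph{centers} $x_j=z+\delta+j\ell$, $1\le j\le m$. A \emph{window} around $x_j$ is a random interval $(T,U]$, where $T$ and $U$ are independent and uniform on $(x_j-\ell,x_j-\ell/2)$ and $(x_j+\ell/2,x_j+\ell)$, respectively.
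\end{definition}

A window lies in the right half of its block, contains exactly one center, and has expected length $3\ell/2$. Take a collection of disjoint blocks, each with its own small $\ell$ and with
\[
q=\ell^{1+\alpha},\qquad m+1=\lfloor\sqrt q/\ell\rfloor.
\]
For each center, let $(T,U]$ be a window around it with probability $q$. With the remaining probability, which is at least $3/4$, let $(T,U)$ be uniform on the part of the unit square where $u-t\ge1/4$. The resulting density satisfies
\begin{equation}\label{hprops}
1\le g_1+g_2\le7,\qquad P\{U-T\le s\}\le5s^\alpha,\qquad h(t,u)\le8(u-t)^{\alpha-1},
\end{equation}
so that $(F_0,h)\in\cP(\alpha,7)$. In a sample of size $n$, the expected number of censoring intervals that are windows around a given center is
\[
\lambda=\tfrac32nq\ell.
\]

We use two collections. For the density $h_n$, fill $[1/4,3/4]$ with as many blocks as fit, all with $\lambda=1/20$. For the density $h^*$, take disjoint subintervals of $[1/4,3/4]$ of lengths $r^{-2}$, for $r$ at least some large $r_0$. Fill the $r$th one with blocks for which $\lambda=1/20$ when $n=2^r$.

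\begin{theorem}\label{th:lower}
Let $0\le\alpha<1$ and let $F_0$ be uniform. The following hold with probability tending to one.
\begin{enumerate}
\item[(i)] If the observation density is $h_n$, then $\|\hat F_n-F_0\|_1\ge cn^{-\gamma}$.
\item[(ii)] If the observation density is $h^*$, which does not depend on $n$, then
\[
\|\hat F_n-F_0\|_\infty\ge cn^{-\gamma},\qquad\|\hat F_n-F_0\|_1\ge cn^{-\gamma}(\log n)^{-2}.
\]
\end{enumerate}
\end{theorem}

The reason for the slow rate can be read off from the characterization of the MLE. Let
\[
\Gamma(x)=\frac1n\sum_{i=1}^n\frac{1\{x\in I_i\}}{\hat F_n(I_i)}.
\]
Differentiating $\log L_n$ in the direction of a point mass, and using $\int\Gamma\,d\hat F_n=1$, gives the familiar conditions
\begin{equation}\label{fenchel}
\Gamma\le1\ \text{ on }[0,1],\qquad\Gamma=1\quad\hat F_n\text{-almost everywhere}.
\end{equation}
Suppose, heuristically, that $\hat F_n$ is very close to $F_0$. The censoring intervals that are not windows then contribute about $1-q$ to $\Gamma(x_j)$. By (\ref{fenchel}), each observed window must receive mass at least about $1/(nq)$. For small $\lambda$ there are about $\lambda m$ observed windows in a block, and most of them are disjoint. Together they receive mass $\lambda m/(nq)\approx\frac32\delta$, while the half block containing them has probability $\delta$. This is a bias, with the same sign at all centers. The other observations can only counteract it after the error has grown to the order $\delta\asymp n^{-\gamma}$.

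\section{More than two observation times}\label{sec:k}

We now let subject $i$ be inspected at a random set $\cT_i\subset[0,1]$ of at most $k$ times, as in the mixed case model of \cite{SY}. The $\cT_i$ are i.i.d.\ and independent of the $X_i$. They cut the line into \emph{cells}, open on the left and closed on the right, and $I_i$ is the cell containing $X_i$. The MLE is defined as before, and (\ref{fenchel}) still holds. Our only condition is
\begin{equation}\label{hit}
P\{\cT_1\cap A\ne\emptyset\}\ge F_0(A)/M\qquad\text{for all Borel sets }A.
\end{equation}
In case 2 this is satisfied if $F_0$ has a bounded density and $g_1+g_2$ stays away from zero. No separation or joint density of the observation times is assumed.

\begin{theorem}\label{th:sup}
Let $F_0$ be continuous and let (\ref{hit}) hold. Then, for all $k\ge1$ and $n\ge3$, with probability at least $1-4/n$,
\[
\|\hat F_n-F_0\|_\infty\le C\,(k/n)^{1/4}(\log n)^{5/4},
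\]
where $C$ depends only on $M$.
\end{theorem}

The proof is a truncation argument of the kind used by De Giorgi and Stampacchia for elliptic equations \cite{St}. It is made possible by the following property of the likelihood.

\begin{lemma}\label{lem:trunc}
For each $s\ge0$, the distribution functions $\max(F_0,\hat F_n-s)$ and $\min(F_0,\hat F_n+s)$ have likelihood at least $L_n(F_0)$.
\end{lemma}

One might expect the growth in $k$ in Theorem \ref{th:sup} to be an artifact of the proof, since further inspections only add information. It is not.

\begin{theorem}\label{th:klower}
Let $F_0$ be uniform and let $2\le k=k_n\le n^{1/5}$. There are observation schemes with at most $k$ times per subject, satisfying (\ref{hit}) with $M=4/3$, for which
\[
P\left\{\|\hat F_n-F_0\|_\infty\ge c\,(k/n)^{1/4}\right\}\to1,
\]
where $c$ is an absolute constant.
\end{theorem}

In these schemes a subject has, with probability at least $3/4$, a single uniform observation time. These subjects alone give the current status rate. For $k\asymp n^{1/5}$, adding the frequently inspected subjects raises the error of the MLE to at least the order $n^{-1/5}$.

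\section{Summary}\label{sec:summary}

If only the marginal distributions of the observation times are controlled, the worst-case rate of the MLE for interval censoring, case 2, is $n^{-1/4}$. Under (\ref{gap}) it is $n^{-(1+\alpha)/(4+2\alpha)}$, so the usual non-separated case lies at the boundary of the range where cube-root rates can be guaranteed. Up to a logarithmic factor, the loss is shared by all estimators that see only the censoring intervals. It is avoided by recording and using the remaining observation times. With $k\le n^{1/5}$ observation times, the worst-case supremum error of the MLE grows as $k^{1/4}$, up to a logarithmic factor.

These are worst-case statements, and the observation densities in the lower bounds oscillate near the diagonal. They do not conflict with the theory and simulations for smooth $h$ in \cite{GK}.

We have not closed the gap of $(\log n)^\gamma$ between Theorems \ref{th:minimax} and \ref{th:upper}, nor the logarithmic gap in section \ref{sec:k}. Theorem \ref{th:minimax} does not address smoothness classes for $F_0$. We also do not know the worst-case rate of the MLE when the number of observation times is unrestricted; by Theorem \ref{th:klower} it is no faster than $n^{-1/5}$ in the supremum norm.

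\section{Appendix}

We write $D=\hat F_n-F_0$, and $\PP_n$ for the empirical measure of the observations. Three facts are taken from \cite{VW}.
\begin{enumerate}
\item[(E1)] (Theorem 2.7.5.) For any probability measure $Q$ and $0<\eta\le1$, the monotone functions with values in $[0,1]$ can be covered by $e^{C/\eta}$ brackets of size $\eta$ in $L_2(Q)$, with $C$ absolute.
\item[(E2)] (Lemma 3.4.2.) If $|f|\le1$ and $Pf^2<t^2$ for all $f$ in a class with $L_2(P)$ bracketing numbers $N_{[\,]}$, then
\[
E\sup_f\sqrt n\,|(\PP_n-P)f|\le CJ(t)\left\{1+\frac{J(t)}{t^2\sqrt n}\right\},\qquad J(t)=\int_0^t\sqrt{1+\log N_{[\,]}(s)}\,ds.
\]
\item[(E3)] (Theorems 2.6.7 and 2.14.1.) For a VC class of bounded index with envelope $\Phi$, we have $E\sup_f|(\PP_n-P)f|\le C(P\Phi^2/n)^{1/2}$.
\end{enumerate}

\begin{proof}[\bf Proof of Lemma \ref{lem:priors}]
For $-3K<j\le3K$ put $\omega_j=\pi j/(3K)$ and
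\[
z_j=9K^2\sin^2(\omega_j/2),\qquad w_j=\left(\frac{\sin(K\omega_j/2)}{K\sin(\omega_j/2)}\right)^4,\qquad w_0=1.
\]
Then $j^2\le z_j\le3j^2$, and $w_j\le81/j^4$ for $j\ne0$. So $\sum_jw_j(1+z_j)$ is bounded by an absolute constant $C_0$.

For $0\le r\le K$, the number $w_jz_j^r$ is the value at $\omega_j$ of a trigonometric polynomial of degree $2K-2+r<3K$. Since $\sum_j(-1)^je^{il\omega_j}=0$ for $|l|<3K$, we get $\sum_j(-1)^jw_jz_j^r=0$. Let $Z^1$ take the values $z_j$ with $j$ even, and $Z^0$ those with $j$ odd, with probabilities proportional to $w_j$. The two normalizing constants are equal and lie in $[1,C_0]$, and the first $K$ moments agree. This gives all statements except the last.

Put $V=9\lambda K^2\le K/(2e^2)$ and expand the exponential in the Poisson probabilities. The terms of degree at most $K$ cancel, so the total variation distance is at most
\[
\sum_{s>K}V^s\sum_{a+b=s}\frac1{a!\,b!}=\sum_{s>K}\frac{(2V)^s}{s!}\le\sum_{s>K}\left(\frac{2eV}s\right)^s\le e^{-K}.\qedhere
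\]
\end{proof}

For the upper bounds, let $W$ be the measure on intervals for which $W(A)$ is the expected number of cells of a subject that belong to $A$. Then $I_i$ has density $I\mapsto F_0(I)$ with respect to $W_i=W$. Conditionally on the observation times the same is true with $W_i$ the counting measure on the cells of subject $i$. In both cases $\int F(I)\,dW_i(I)=1$ for every $F$, and we put
\[
d_i^2(f,g)=\int(\sqrt f-\sqrt g)^2\,dW_i.
\]
For two probability vectors this distance dominates the total variation distance. Hence
\begin{equation}\label{hell}
d_i(F,F_0)\ge\max_{t\in\cT_i}|F(t)-F_0(t)|
\end{equation}
in the conditional setting. Taking expectations gives $d_i^2(F,F_0)\ge\|F-F_0\|_2^2/(2M)$ for $W_i=W$, under (\ref{marg}). The next lemma is a standard likelihood ratio bound; compare \cite{WS}.

\begin{lemma}\label{lem:bracket}
Consider a countable set of $n$-tuples $u=(u_1,\dots,u_n)$ of nonnegative integrable functions, with weights satisfying $\sum_ue^{-w(u)}\le1$, and let $x>0$. With probability at least $1-e^{-x}$,
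\[
\sum_{i=1}^nd_i^2(F,F_0)\le4\sum_{i=1}^n\left(\int u_i\,dW_i-1\right)+4w(u)+4x
\]
for all $u$ and all $F$ such that $L_n(F)\ge L_n(F_0)$ and $F(I)\le u_i(I)$ for all $i$ and all possible cells $I$ of subject $i$.
\end{lemma}

\begin{proof}
Let $s_i=\int u_i\,dW_i-1$. Then
\[
E\sqrt{u_i(I_i)/F_0(I_i)}=1+\tfrac12s_i-\tfrac12d_i^2(u_i,F_0).
\]
By Markov's inequality and a union bound, with probability at least $1-e^{-x}$ we have, for all $u$,
\[
\prod_i\sqrt{u_i(I_i)/F_0(I_i)}\le\exp\Bigl\{w(u)+x+\tfrac12\sum_i\bigl(s_i-d_i^2(u_i,F_0)\bigr)\Bigr\}.
\]
For $F$ as in the statement, the left-hand side is at least $1$. So $\sum_id_i^2(u_i,F_0)\le\sum_is_i+2w(u)+2x$. Now use $d_i^2(F,u_i)\le s_i$ and the triangle inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:upper}]
First let $\alpha=0$. Apply (E1) with $\eta=n^{-1/2}$ to the measure with density $(g_1+g_2)/2$. For each bracket $[F^-,F^+]$ containing a distribution function, put
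\begin{equation}\label{ubracket}
u_i\bigl((s,t]\bigr)=F^+(t)-F^-(s),\qquad F^-(-\infty)=0,\quad F^+(\infty)=1.
\end{equation}
Then $\int u_i\,dW-1\le2\eta$. Lemma \ref{lem:bracket}, with $w(u)=C/\eta$, gives $d_1^2(\hat F_n,F_0)\le Cn^{-1/2}+4x/n$ with probability at least $1-e^{-x}$. Integration over $x$ finishes this case.

For $\alpha>0$ we use the method for convex models of \cite{vdG96}. Let
\[
\psi_F(I)=\frac{F(I)-F_0(I)}{F(I)+F_0(I)},\qquad\tau^2(F)=\int\frac{\{F(I)-F_0(I)\}^2}{F(I)+F_0(I)}\,dW(I).
\]
Then $P\psi_F=-\tau^2(F)/2$, $P\psi_F^2\le\tau^2(F)$ and $\tau(F)\ge d_1(F,F_0)$. Comparing the likelihoods of $\hat F_n$ and $(\hat F_n+F_0)/2$ gives $\PP_n\psi_{\hat F_n}\ge\PP_n\log(1+\psi_{\hat F_n})\ge0$. Hence
\begin{equation}\label{basic}
\tau^2(\hat F_n)\le2(\PP_n-P)\psi_{\hat F_n}.
\end{equation}

We construct brackets for the $\psi_F$. For $I=(-\infty,T]$, the value $\psi_F(I)$ is an increasing function of $\sqrt{F(T)/F_0(T)}$ with derivative at most $2$. Brackets for $\sqrt F$ from (E1) therefore contribute at most $4\eta^2$ to the squared $L_2(P)$ size. The intervals $(U,\infty)$ are treated in the same way.

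For $I=(T,U]$, put $p=F_0(I)$. Where $p\le\eta$ we use the bracket $[-1,1]$, which contributes at most $4Ep1\{p\le\eta\}\le4M\eta^{1+\alpha}$. Where $p>\eta$, the value $\psi_F(I)$ is increasing in $F(I)$ with derivative at most $2/p$. So a bracket for $F$ with width function $\Delta$ contributes at most
\[
8E\,p^{-1}1\{p>\eta\}\left\{\Delta(T)^2+\Delta(U)^2\right\}.
\]
This is the integral of $\Delta^2$ with respect to a measure whose total mass is at most $C\eta^{\alpha-1}$, by (\ref{gap}). We apply (E1) to the normalized measure.

Altogether we obtain $e^{C/\eta}$ brackets of size $C\eta^{(1+\alpha)/2}$. Thus $J(t)\le Ct^\beta$ for $t\le3$, where $\beta=\alpha/(1+\alpha)\le1/2$. Note that $\tau\le\sqrt2$, and that $t=n^{-\gamma}$ solves $t^\beta=\sqrt n\,t^2$. By (\ref{basic}), (E2) and Markov's inequality,
\[
P\left\{2^jn^{-\gamma}\le\tau(\hat F_n)<2^{j+1}n^{-\gamma}\right\}\le C2^{-3j/2},\qquad j\ge0.
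\]
So $E\tau(\hat F_n)\le Cn^{-\gamma}$, which proves the theorem.
\end{proof}

For current status data the intervals $(T,U]$ are absent. The same argument then applies with $\beta=1/2$ and gives the uniform bound for $\hat F_n^{CS}$ quoted in section \ref{sec:intro}.

\medskip
The two lower bounds for the MLE share a counting argument. Consider a block in which each subject has a window around $x_j$ with probability $q$, for each $j$, and suppose that $\lambda\in[1/20,1/10]$. Let $N_j$ be the number of censoring intervals that are windows around $x_j$, let $N_0=0$, and put
\[
Y_j=\frac1n\sum_{i:\ I_i\text{ is a window around }x_j}\frac1{\hat F_n(I_i)}.
\]
Call $j$ \emph{marked} if $N_j\ge1$ and $N_{j-1}=0$.

\begin{lemma}\label{lem:marked}
\begin{enumerate}
\item[(i)] The right half of the block has $\hat F_n$-mass at least $\sum_{j\ \rm marked}1/(nY_j)$.
\item[(ii)] For large $n$, any given set of $R$ consecutive indices contains at least $0.84\lambda R$ marked ones, with probability at least $1-C/R$.
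\end{enumerate}
\end{lemma}

\begin{proof}
(i). Two marked indices are never adjacent, so the intervals $(x_j-\ell,x_j+\ell)$ with $j$ marked are disjoint. Each contains an observed window $I$, and $1/\{n\hat F_n(I)\}\le Y_j$.

(ii). An index is marked with probability at least $(1-\lambda/n)^n-(1-2\lambda/n)^n$. Up to a term that is uniformly $o(1)$, this equals $e^{-\lambda}-e^{-2\lambda}\ge\lambda-\frac32\lambda^2\ge0.85\lambda$. Replacing one subject by an independent copy changes at most four marks. It affects the given indices with probability at most $2(R+1)\lambda/n$. By the Efron--Stein inequality the number of marks has variance at most $CR$, and Chebyshev's inequality applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:lower}]
For $h_n$ we consider all blocks. For $h^*$ we consider those in the $r$th subinterval, where $2^r\le n<2^{r+1}$. Let $b$ be their number. They have common parameters, with
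\[
\lambda\in[1/20,1/10],\qquad m\to\infty,\qquad\delta^2\le q,\qquad\delta\sim\sqrt q\asymp n^{-\gamma}.
\]
Moreover, $b\delta\asymp1$ for $h_n$ and $b\delta\asymp(\log n)^{-2}$ for $h^*$. So it is enough to show that, for a small constant $c_1$, the event
\begin{equation}\label{small}
\|D\|_1\le c_1b\delta^2\qquad\text{or}\qquad\|D\|_\infty\le c_1\delta
\end{equation}
has probability tending to zero. We derive a contradiction from (\ref{small}), outside events of vanishing probability.

Since $\hat F_n$ is monotone and $F_0$ is uniform,
\begin{equation}\label{triangle}
|D(x)|\ge a\quad\text{implies}\quad\int_{x-a}^{x+a}|D(t)|\,dt\ge a^2/2.
\end{equation}
So (\ref{small}) gives $\|D\|_\infty\le1/16$ for large $n$. For each of our blocks $B$, put
\[
\zeta_B=\frac1n\sum_{i:\ T_i\in B\text{ or }U_i\in B}\bigl\{|D(T_i)|+|D(U_i)|\bigr\}.
\]
We claim that
\begin{equation}\label{zeta}
\sum_B\zeta_B\le Cc_1b\delta^2.
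\end{equation}
The function $|D|$ has total variation at most $2$, and the empirical distribution functions of the $T_i$ and the $U_i$ converge uniformly at rate $n^{-1/2}$. So the sum is at most $14\|D\|_1+O_p(n^{-1/2})$, by (\ref{hprops}). As $n^{-1/2}=o(b\delta^2)$, this proves (\ref{zeta}) under the first alternative in (\ref{small}). Under the second, we use that the blocks contain at most $Cnb\delta$ observation times, with probability tending to one.

Call a censoring interval \emph{long} if it is not a window. A long interval with an endpoint in $B$ has $F_0$-mass at least $1/4$, and hence $\hat F_n$-mass at least $1/8$. For $x,y\in B$, let
\[
f_{x,y}(I)=\frac{1\{y\in I\}-1\{x\in I\}}{F_0(I)}\,1\{I\text{ is long}\},\qquad\xi_B=\sup_{x,y\in B}|(\PP_n-P)f_{x,y}|.
\]
These functions are bounded by $4$ and vanish unless $I$ has an endpoint in $B$. By (E3), $E\xi_B\le C\sqrt{\delta/n}$, which is $o(q)$ because $\gamma<1/3$. Conditioning on the observation times shows that $Pf_{x,y}$ is the probability that a subject has a window containing $x$, minus the same probability for $y$. In particular $Pf_{x_j,y}=q$ for $y$ in the left half of $B$.

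Suppose that $\hat F_n$ puts mass on the left half of $B$. By (\ref{fenchel}) that half contains a point $y$ with $\Gamma(y)=1\ge\Gamma(x_j)$. No window contains $y$, so for all $j$
\[
Y_j\le\frac1n\sum_{i:\ I_i\text{ long}}\frac{1\{y\in I_i\}-1\{x_j\in I_i\}}{\hat F_n(I_i)}\le q+\xi_B+32\zeta_B.
\]

By Markov's inequality and Lemma \ref{lem:marked}(ii), with probability tending to one at least $0.9b$ of the blocks have $\xi_B\le q/20$ and at least $0.84\lambda m$ marked indices. By (\ref{zeta}), at least $0.6b$ of the blocks have $32\zeta_B\le q/20$, if $c_1$ is small. So at least $b/2$ blocks have all three properties. In such a block, either the left half has $\hat F_n$-mass zero or, by Lemma \ref{lem:marked}(i), the right half has $\hat F_n$-mass at least
\[
\frac{0.84\lambda m}{1.1\,nq}=\frac{1.26}{1.1}\,m\ell\ge1.1\,\delta.
\]
In both cases $|D|\ge\delta/20$ at an endpoint or at the midpoint of the block. The corresponding intervals in (\ref{triangle}) cover no point more than twice. Therefore $\|D\|_\infty\ge\delta/20$ and $\|D\|_1\ge b\delta^2/3200$, which contradicts (\ref{small}) for small $c_1$.
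\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:trunc}]
The functions
\[
G=\max(F_0,\hat F_n-s)=F_0+(D-s)_+,\qquad G'=\min(\hat F_n,F_0+s)=\hat F_n-(D-s)_+
\]
are distribution functions on $[0,1]$. The increment $a$ of $(D-s)_+$ over an interval $I$ lies between $0$ and $\hat F_n(I)-F_0(I)$. Hence
\[
G(I)G'(I)=F_0(I)\hat F_n(I)+a\{\hat F_n(I)-F_0(I)-a\}\ge F_0(I)\hat F_n(I).
\]
So $L_n(G)L_n(G')\ge L_n(F_0)L_n(\hat F_n)$. Since $L_n(G')\le L_n(\hat F_n)$, it follows that $L_n(G)\ge L_n(F_0)$. For the second statement, replace $(D-s)_+$ by $\min(D+s,0)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:sup}]
We bound $\sup D$ with probability at least $1-2/n$. The bound for $\sup(-D)$ is its mirror image. Put $\eta=(k\log n/n)^{1/4}$ and $N=\lceil k/\eta^2\rceil$. We may assume that $\eta$ is below a small constant depending on $M$, since otherwise the statement is trivial. Then $k\le n$, $N\le n$, and
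\begin{equation}\label{Nchoice}
k/N\le\eta^2,\qquad N\log n/n\le2\eta^2.
\end{equation}
For $0\le a<N$ let $J_a=\{x:a/N\le F_0(x)<(a+1)/N\}$, an interval of $F_0$-mass $1/N$. Let $\nu(S)$ be the number of subjects with an observation time in the set $S$. By (\ref{hit}) and Chernoff's bound,
\begin{equation}\label{hits}
\nu\Bigl(\bigcup_{a\in A}J_a\Bigr)\ge\frac{n|A|}{2MN}\qquad\text{for all }A\subset\{0,\dots,N-1\},
\end{equation}
except with probability at most $\sum_{r\ge1}N^re^{-nr/(8MN)}\le1/n$.

Say that a distribution function $G$ has \emph{complexity $r$ on $S$} if $G=F_0$ outside $S$, and $S$ is a union of $r\ge1$ disjoint intervals on each of which $\lfloor NG\rfloor$ is constant. We bracket such a $G$ between $\lfloor NG\rfloor/N$ and $(\lfloor NG\rfloor+1)/N$ on $S$, and by $F_0$ itself outside $S$. Condition on the observation times. On these at most $n^2$ points there are at most $\{(n^2+1)^2(n+1)\}^r\le n^{6r}$ different brackets. The functions (\ref{ubracket}) satisfy $\sum_i(\int u_i\,dW_i-1)\le k\nu(S)/N$. Apply Lemma \ref{lem:bracket} with $w(u)=7r\log n$ and $x=\log n$, and use (\ref{hell}). With probability at least $1-1/n$,
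\begin{equation}\label{local}
\sum_{i=1}^n\max_{t\in\cT_i}|G(t)-F_0(t)|^2\le4k\nu(S)/N+32r\log n
\end{equation}
for all $r$ and $S$, and all $G$ of complexity $r$ on $S$ with $L_n(G)\ge L_n(F_0)$. From now on we assume (\ref{hits}) and (\ref{local}).

Write $\nu_s=\nu(\{D>s\})$. Fix $s\ge2/N$, put $G=F_0+(D-s)_+$, and let $A$ be the set of $a$ for which $J_a$ meets $\{D>s\}$. Such $a$ satisfy $a<N-2$. For $a\in A$, let $S_a$ be the interval of those $x\in J_a$ for which $D(x')>s$ at some $x'\in J_a$ with $x'\le x$. Put $S=\bigcup_{a\in A}S_a$, so that $G=F_0$ outside $S$. By the monotonicity of $\hat F_n$ we have $D>s-2/N$ on $S_a\cup J_{a+1}$. With (\ref{hits}), this gives
\begin{equation}\label{counts}
\nu(S)\le\nu_{s-2/N},\qquad|A|\le2MN\nu_{s-2/N}/n.
\end{equation}

Let $x\in S_a$ and $l=\lfloor NG(x)\rfloor\ge a$. We claim that $l\in A$ or $l-1\in A$. This is clear if $l\le a+1$. If $l\ge a+2$, then $G(x)=\hat F_n(x)-s$, and $J_{l-1}$ lies to the right of $x$. On $J_{l-1}$ we have $F_0<l/N\le\hat F_n-s$, so $l-1\in A$. Thus the monotone function $\lfloor NG\rfloor$ takes at most $2|A|$ values on $S$. If $A\ne\emptyset$, it follows that $G$ has complexity at most $3|A|$ on $S$.

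By Lemma \ref{lem:trunc} we can apply (\ref{local}) to $G$. Using (\ref{Nchoice}) and (\ref{counts}), we get
\[
t^2\nu_{s+t}\le C_2\eta^2\nu_{s-2/N},\qquad t>0,
\]
with $C_2=4+384M$. This is trivially true if $A=\emptyset$. Taking $t=2\sqrt{C_2}\,\eta$ gives $\nu_{s+t}\le\nu_{s-2/N}/4$. Since $\nu_0\le n$, iteration yields $\nu_{s^*}=0$ for $s^*=\lceil\log n\rceil(t+2/N)$. By (\ref{counts}), $A$ is then empty for $s=s^*+2/N$. So $\sup D\le s^*+2/N\le C\eta\log n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:klower}]
Put
\[
p=\lfloor k/2\rfloor,\qquad\ell=(15np)^{-1/2},\qquad q=p\ell,\qquad m+1=\lfloor\sqrt q/\ell\rfloor,\qquad\delta=(m+1)\ell.
\]
Then $\lambda=1/10$, $m\ge n^{1/4}$ for large $n$, $\delta^2\le q$, and $\delta\sim\sqrt q=\{p/(15n)\}^{1/4}$. The condition $k\le n^{1/5}$ gives $p\delta<1/4$. So the blocks $B_a=(z_a,z_a+2\delta]$ with $z_a=1/4+(a-1)/(2p)$, $1\le a\le p$, are disjoint and lie in $[1/4,3/4]$. Denote their centers by $x_{a,j}$.

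For each $j\le m$, a subject is of type $j$ with probability $q$. Its observation times are then the endpoints of independent windows around $x_{1,j},\dots,x_{p,j}$. Since $mq\le p\delta<1/4$, a probability of at least $3/4$ remains. With that probability the subject has a single uniform observation time. This gives (\ref{hit}).

A subject of type $j$ has $p+1$ cells that are not windows. We number them $0,\dots,p$ from left to right. They have $F_0$-mass at least $\delta$, and cells $0$ and $p$ have mass at least $1/4$. Let
\[
\rho_{a,j}=\frac1n\sum_{i=1}^n\frac{1\{\text{subject $i$ is of type $j$ and $I_i$ is its cell $a$}\}}{\hat F_n(I_i)},
\]
and define $\rho^\circ_{a,j}$ in the same way with $F_0$ in place of $\hat F_n$. Then $E\rho_{a,j}^\circ=q$.

Fix a small $\e>0$ and suppose that $\|D\|_\infty\le\e\delta$. We again derive a contradiction outside events of vanishing probability; the constants $C$ below do not depend on $\e$. By Chernoff's bound, $|\rho_{a,j}^\circ-q|>\e q$ has probability at most $2\exp(-\e^2nq\delta/3)$, and $nq\delta=(m+1)/15$. So we may assume that this happens for no pair $(a,j)$. Then
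\begin{equation}\label{rho}
|\rho_{a,j}-q|\le C\e q\quad\text{for all }a,\qquad|\rho_{a,j}-\rho_{a,j}^\circ|\le C\e\delta q\quad\text{for }a\in\{0,p\}.
\end{equation}

Let $\beta_a$ be the oscillation on $B_a$ of the part of $\Gamma$ that comes from the subjects with a single observation time. With $F_0$ in place of $\hat F_n$, this part has constant expectation, and by (E3) its oscillation has expectation at most $C\sqrt{\delta/n}=o(q)$. Returning to $\hat F_n$ changes the oscillation by at most $C\e\delta/n$ for each single observation time in $B_a$. Hence we may assume that
\begin{equation}\label{beta}
\frac1p\sum_{a=1}^p\beta_a\le C\e q.
\end{equation}

The left half of $B_a$ has positive $\hat F_n$-mass, so it contains a point $y_a$ with $\Gamma(y_a)=1$. For each type, $y_a$ lies in cell $a-1$. The center $x_{a,j}$ lies in cell $a$ for the types $j'<j$, in a window for type $j$, and in cell $a-1$ for the types $j'>j$. Write $Y_{a,j}$ for the quantity $Y_j$ of block $B_a$. The inequality $\Gamma(x_{a,j})\le\Gamma(y_a)$ now gives
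\[
0\le Y_{a,j}\le\Lambda_{a,j}:=\rho_{a-1,j}+\sum_{j'<j}(\rho_{a-1,j'}-\rho_{a,j'})+\beta_a.
\]

The middle term telescopes when we average over $a$. By (\ref{rho}), its average is at most
\[
\frac1p\max_j\Bigl|\sum_{j'<j}(\rho_{0,j'}^\circ-\rho_{p,j'}^\circ)\Bigr|+\frac{C\e\delta mq}p.
\]
The first term has expectation at most $C\sqrt{mq/n}/p\le C\sqrt{\delta/n}=o(q)$, by (E3). The second is at most $C\e\delta^2\le C\e q$. Together with (\ref{rho}) and (\ref{beta}), we obtain
\begin{equation}\label{Lambda}
\max_j\frac1p\sum_{a=1}^p\Lambda_{a,j}\le(1+C\e)q,\qquad|\Lambda_{a,j+1}-\Lambda_{a,j}|=|\rho_{a-1,j+1}-\rho_{a,j}|\le C\e q.
\end{equation}

Divide the indices of each block into groups of $R$ consecutive ones, discarding a remainder. This gives $H=p\lfloor m/R\rfloor$ groups. Call a group \emph{good} if it has at least $0.84\lambda R$ marked indices. By Lemma \ref{lem:marked}(ii) we can fix an absolute constant $R$ for which each group is good with probability at least $0.999$. The Efron--Stein argument in that lemma bounds the variance of the number of good groups by $Cpm$. So with probability tending to one there are at least $0.99H$ good groups.

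Let $\Lambda_g^*$ be the maximum of $\Lambda_{a,j}$ over the group $g$. By (\ref{Lambda}), $\sum_g\Lambda_g^*\le(1+CR\e)qH$. By Lemma \ref{lem:marked}(i) and the Cauchy--Schwarz inequality, the right halves of the blocks have total $\hat F_n$-mass at least
\[
\sum_{g\ \rm good}\frac{0.84\lambda R}{n\Lambda_g^*}\ge\frac{0.84\lambda R\,(0.99H)^2}{(1+CR\e)\,nqH}\ge\frac{1.23\,\ell RH}{1+CR\e}.
\]
Since $\ell RH\sim p\delta$, this exceeds $1.1\,p\delta$ for large $n$, if $\e$ is a sufficiently small absolute constant. But $\|D\|_\infty\le\e\delta$ bounds the same mass by $(1+2\e)p\delta$, a contradiction. So $\|D\|_\infty>\e\delta$ with probability tending to one, and $\delta\asymp(k/n)^{1/4}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} L. Birg\'e, Interval censoring: a nonasymptotic point of view, \emph{Math. Methods Statist.} \textbf{8} (1999), 285--298.

\bibitem{BM} L. Birg\'e and P. Massart, Rates of convergence for minimum contrast estimators, \emph{Probab. Theory Related Fields} \textbf{97} (1993), 113--150.

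\bibitem{GG97} R. Geskus and P. Groeneboom, Asymptotically optimal estimation of smooth functionals for interval censoring, part 2, \emph{Statist. Neerlandica} \textbf{51} (1997), 201--219.

\bibitem{GG99} R. Geskus and P. Groeneboom, Asymptotically optimal estimation of smooth functionals for interval censoring, case 2, \emph{Ann. Statist.} \textbf{27} (1999), 627--674.

\bibitem{GLR} R. D. Gill, M. J. van der Laan and J. M. Robins, Coarsening at random: characterizations, conjectures, counter-examples, in \emph{Proceedings of the First Seattle Symposium in Biostatistics}, Springer, New York, 1997, 255--294.

\bibitem{Gr96} P. Groeneboom, Lectures on inverse problems, in \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648, Springer, Berlin, 1996, 67--164.

\bibitem{Gr25} P. Groeneboom, Nonparametric least squares estimators for interval censoring, arXiv:2511.01103 (2025).

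\bibitem{GK} P. Groeneboom and T. Ketelaars, Estimators for the interval censoring problem, \emph{Electron. J. Statist.} \textbf{5} (2011), 1797--1845.

\bibitem{GW} P. Groeneboom and J. A. Wellner, \emph{Information Bounds and Nonparametric Maximum Likelihood Estimation}, Birkh\"auser, Basel, 1992.

\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny, On estimation of the $L_r$ norm of a regression function, \emph{Probab. Theory Related Fields} \textbf{113} (1999), 221--253.

\bibitem{PW} Y. Polyanskiy and Y. Wu, Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens, arXiv:1902.05616 (2019).

\bibitem{RR} J. M. Robins and Y. Ritov, Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models, \emph{Stat. Med.} \textbf{16} (1997), 285--319.

\bibitem{SY} A. Schick and Q. Yu, Consistency of the GMLE with mixed case interval-censored data, \emph{Scand. J. Statist.} \textbf{27} (2000), 45--55.

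\bibitem{So} S. Song, Estimation with univariate ``mixed case'' interval censored data, \emph{Statist. Sinica} \textbf{14} (2004), 269--282.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} \textbf{15} (1965), 189--257.

\bibitem{Tu} B. W. Turnbull, The empirical distribution function with arbitrarily grouped, censored and truncated data, \emph{J. Roy. Statist. Soc. Ser. B} \textbf{38} (1976), 290--295.

\bibitem{vdG93} S. van de Geer, Hellinger-consistency of certain nonparametric maximum likelihood estimators, \emph{Ann. Statist.} \textbf{21} (1993), 14--44.

\bibitem{vdG96} S. van de Geer, Rates of convergence for the maximum likelihood estimator in mixture models, \emph{J. Nonparametr. Statist.} \textbf{6} (1996), 293--310.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, New York, 1996.

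\bibitem{WS} W. H. Wong and X. Shen, Probability inequalities for likelihood ratios and convergence rates of sieve MLEs, \emph{Ann. Statist.} \textbf{23} (1995), 339--362.

\bibitem{WY} Y. Wu and P. Yang, Chebyshev polynomials, moment matching, and optimal estimation of the unseen, \emph{Ann. Statist.} \textbf{47} (2019), 857--883.

\end{thebibliography}
\end{document}
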